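# Bounded curvature paths in higher dimensions: classification by length, and chirality in ℝ³

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayala and Rubinstein classified the homotopy classes of bounded curvature paths in the plane. We classify them in ℝⁿ for every n ≥ 4: two paths are homotopic if and only if every length between theirs is attained, and the obstructions are explicit curves. In ℝ³ this criterion fails. So does the planar bound of one trapped class, because a path and its mirror image can be trapped separately. We also prove a uniform bound on the number of classes for all n ≥ 3, and a sharp result on higher homotopy groups.

## 1. Introduction

Fix unit vectors u, v and a point q in ℝⁿ. A *path* is a unit-speed curve γ: [0,L] → ℝⁿ, L > 0, from 0 to q, whose tangent T = γ′ is Lipschitz with T(0) = u and T(L) = v. This is Dubins' regularity class [D1]; [AR] uses the piecewise C² paths. Put K(γ) = ess sup |T′|.

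Let P be the space of paths, with the C¹ topology after rescaling the domain to [0,1]. The space of *bounded curvature paths* is X = {K ≤ 1}, and its path components are the *homotopy classes*. A class is *free* if it contains arbitrarily long paths, and *trapped* otherwise. Write P_L and X_L for the subsets of paths of length L, and put Λ = {L : X_L ≠ ∅}.

### Previous results

Dubins [D2] posed the classification problem in the plane. Ayala and Rubinstein [AR] proved that there is one free class for each winding number and at most one trapped class. Saldanha and Zühlke found the components for arbitrary curvature intervals on flat surfaces [SZ1]. For strict curvature bounds they also found the homotopy type [SZ2]: each component is contractible or a homotopy sphere, and the trapped one is contractible. Hyperbolic surfaces are treated in [SZ3].

For n ≥ 3, the extremal curves were described by Sussmann [Su], Mittenhuber [Mit] and Moser [Mo]. Ayala [A] exhibited a trapped class of arcs in ℝ³ with free end directions. I know of no earlier classification in any dimension n ≥ 3.

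### New results

For 0 ≤ b ≤ 1/√2 put
$$\varphi_b(s)=\big((1-b^2)\cos^2 s+b^2\sin^2 s\big)^{1/2},\qquad c_b=b\sqrt{1-b^2}.$$
For b > 0, let E_b be the unit-speed curve in ℝ³ with curvature 1 and torsion c_b/φ_b². Let E₀ be the planar C¹ chain of unit semicircles, turning alternately left and right, with junctions at the zeros of φ₀.

A *barrier* is a path in P with K > 1 that is similar to an arc E_b|[s₀,s₁] on which
$$\int\varphi_b f'^2\ge 2\int\varphi_b f^2\quad\text{for all Lipschitz }f\text{ with }f(s_0)=f(s_1)=\textstyle\int f=0 .$$

**Theorem A (classification).** *Let n ≥ 4. Then X_L is path-connected for every L ∈ Λ. For γ₀, γ₁ ∈ X of lengths L₀ ≤ L₁, the following are equivalent.*

1. *γ₀ and γ₁ are homotopic in X.*
2. *[L₀,L₁] ⊂ Λ.*
3. *No barrier has length in (L₀,L₁).*

*Moreover, Λ is unchanged if ℝⁿ is replaced by a 3-dimensional subspace containing u, v, q.*

**Theorem B.** *Let n ≥ 3. There is exactly one free class, and it contains every path in X longer than 5π/2. The number of trapped classes is bounded by a constant independent of n, u, v, q.*

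**Theorem C (chirality).** *For each n ≥ 3 there are end data with u = v for which the following holds.*

1. *If n = 3, some path and its mirror image lie in different trapped classes. So X has at least three classes, and Theorem A fails in ℝ³.*
2. *If n ≥ 4, a trapped class retracts onto an (n−3)-sphere of congruent paths with K < 1.*

**Theorem D.** *For 1 ≤ j ≤ n−4, every continuous map F: Sʲ → X with sup K∘F < 1 is null-homotopic in X. By Theorem C the range of j is optimal.*

I do not determine the best constant in Theorem B, or a complete invariant for trapped classes in ℝ³.

The main idea is that critical curves of K are essentially three-dimensional. A fourth dimension then either lets us decrease K or certifies a global minimum at that length. This principle is borrowed from rigidity theory [Co] and low-rank semidefinite programming [BM].

## 2. Preliminaries

From now on n ≥ 3. By Arzelà–Ascoli, K is lower semicontinuous and the sets {K ≤ k, L₀ ≤ L ≤ L₁} with L₀ > 0 are compact.

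**Lemma 1 (correction).** *Let 𝒦 be a compact set of nonconstant maps [0,1] → Sⁿ⁻¹ with a common Lipschitz bound. There are δ, C > 0 with the following property. For S ∈ 𝒦 and |m − ∫S| < δ, there is a spherical curve Sᵐ with the same endpoints as S, depending continuously on (S,m), such that ∫Sᵐ = m and ‖Sᵐ − S‖_Lip ≤ C|m − ∫S|.*

*Proof.* Let χ(t) = t(1−t), and consider (S+χw)/|S+χw| for small w ∈ ℝⁿ. At w = 0, the derivative of its integral with respect to w is ∫χ(Id − S⊗S). This matrix is positive definite, uniformly on 𝒦. Apply the inverse function theorem with parameter S. ∎

**Lemma 2 (joining).** *Let k < k′. Paths with K ≤ k that are sufficiently close, uniformly on compact sets, have all their convex combinations in P ∩ {K ≤ k′}. Two such paths of the same length L > |q| can be joined in P_L ∩ {K ≤ k′}.*

*Proof.* Parametrize the paths on [0,1] with constant speed. A convex combination c has the right endpoints and end directions. Its curvature is at most |c″|/|c′|² ≤ k + o(1). To restore the length, apply Lemma 1 with m = q/L to its unit tangent, parametrized proportionally to arc length. ∎

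We use two consequences.

**(F1)** *Every path can be deformed, with an arbitrarily small increase of K, to any sufficiently close length L′ > |q|.* Use Lemma 1 with m = q/L′. For a segment, add a small bump.

**(F2)** *K attains its infimum on each path component of X_L, and on each trapped class.* This is trivial if the infimum is 1, or if the set is a single segment. Otherwise take a limit of a minimizing sequence and use Lemma 2. Lengths in a trapped class are at least |q| > 0, because for q = 0 dilation shows that every class is free.

For L > |q| the set P_L is nonempty. Indeed, take a spherical curve from u to v with q/L in the interior of its convex hull, traverse it quickly, and pause at suitable points. Put
$$\kappa(L)=\min_{P_L}K .$$
By compactness and (F1), κ is continuous on {L : P_L ≠ ∅}. We have Λ = {κ ≤ 1}. A *minimizer* is a path γ ∈ P_L with K(γ) = κ(L).

## 3. Multipliers

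In this section K(γ) = 1. We apply the definitions and results to any path with K > 0 by first dilating it. Let V be the linear span of the image of T.

For a Lipschitz field ξ ⊥ T, let ∇ξ = ξ′ + (ξ·T′)T be the part of ξ′ normal to T. Call ξ a *multiplier* if, for some constant vector λ,
$$\nabla\xi=\lambda-(\lambda\cdot T)T,\qquad \xi\cdot T'=|\xi|\quad\text{a.e.}$$
Since T is nonconstant, ξ determines λ. The multipliers form a closed convex cone of finite dimension. Put φ = |ξ| and μ = φ + λ·T. Then
$$\xi=\varphi T',\qquad (\varphi T')'+\mu T=\lambda. \tag{1}$$
Where φ > 0, this gives |T′| = 1 and φ′ = λ·T′. Almost everywhere on {φ = 0} we have ξ′ = 0, so λ is parallel to T and again φ′ = 0 = λ·T′. Hence
$$\varphi=\lambda\cdot T+h,\qquad \mu=2\varphi-h$$
for a constant h.

For scalar or vector functions f, define
$$Q_\xi(f)=\int_0^L\big(\varphi|f'|^2-\mu|f|^2\big)\,ds .$$
This is linear in ξ, because φ = ξ·T′. A *test function* is a Lipschitz f with f(0) = f(L) = ∫f = 0. A nonzero multiplier is *positive* if Q_ξ ≥ 0 on test functions.

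On {φ > 0} the curve is analytic. Write N = T′ and T″ = −T + τB, with B a unit vector normal to T and N when τ ≠ 0. Then (1) gives
$$\lambda=(\varphi-h)T+\varphi'N+\varphi\tau B,\qquad \varphi''=\varphi\tau^2-\varphi+h, \tag{2}$$
and therefore
$$(\varphi^2)''=2|\lambda|^2-2h^2-4\varphi^2+6h\varphi. \tag{3}$$

The following trichotomy is essentially in [Su] and [Mo].

**Lemma 3.** *A nonzero multiplier is of one of three types.*

* **(i)** *φ > 0, dim V = 3, and τ = c/φ² with c ≠ 0 constant.*
* **(ii)** *T moves at unit speed on one great circle. It reverses direction exactly at the interior zeros of φ, and ξ′ ≠ 0 at every zero.*
* **(iii)** *φ = h(1 − w·T) with h > 0 and |w| = 1, and φ has a zero. The curve T consists of rests at w and unit-speed great-circle arcs through w. All these arcs are full circles, except possibly the first and the last.*

*The span of all multipliers has dimension d ≤ 3 if dim V = 2, and d ≤ 2 if dim V ≥ 3. In case (i), d = 1.*

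*Proof.* By (1), the 3-vector λ∧T∧ξ is constant. If it is nonzero, then φ > 0 and T stays in the 3-space it determines. Its norm is φ²|τ|, so we are in case (i).

If it is zero, T is a unit-speed great circle on each component of {φ > 0}. If ξ′ ≠ 0 at every zero, the zeros are isolated and T′ = ξ/|ξ| changes sign at them. This is (ii). Otherwise λ is parallel to w = T(s₀) at some zero s₀. Then λ = −hw, so φ vanishes exactly where T = w. This is (iii).

A multiplier is determined linearly by (λ,h) ∈ V × ℝ, so d ≤ 3 in the planar case. In case (i), every nonzero multiplier has type (i), and φ = (c/τ)^{1/2} is unique up to scale. In case (iii) with dim V ≥ 3, T contains arcs in two different planes. By (2) both planes contain λ, for every multiplier, so d ≤ 2. ∎

**Lemma 4.** *The path γ has a nonzero multiplier with h = 0 if and only if it is congruent to an arc of some E_b. The correspondence is given, up to scale, by φ = φ_b and μ = 2φ_b.*

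*Proof.* Let h = 0 and normalize |λ| = 1. In case (ii), φ = λ·T = |cos(s+s₀)|, which gives E₀. In case (i), y = φ² satisfies y″ = 2 − 4y and y′² = 4(y − y² − c²), by (3) and (2). Hence φ = φ_b(s+s₀) with c_b = |c|.

Conversely, along E_b the vector φ_bT + φ_b′N + φ_bτB is constant by the Frenet equations. For b = 0 it is also continuous at the junctions. So φ_bT′ is a multiplier with h = 0. ∎

Let H be the group of orthogonal maps fixing u, v and q. In case (iii), each full circle can be rotated about w without changing the length or the end data. We call this *turning the circles*.

**Lemma 5.** *Suppose two paths in P_L with K = 1 have nonzero multipliers with the same φ and μ. After turning the circles, they span at most three dimensions and differ by an element of H. If n ≥ 4, they are joined in P_L ∩ {K = 1}.*

*Proof.* By (2), φ and μ determine h, τ² and |λ|. So they determine the type, since (iii) occurs exactly when φ has a zero and h = |λ|. In cases (i) and (ii) the two paths are therefore congruent.

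In case (iii) the paths have the same partition into arcs and rests. The arcs have the form cos(s−sᵢ)w + sin(s−sᵢ)eᵢ with unit vectors eᵢ ⊥ w, so q·w is the same for both paths. Suppose the first and last arcs are both incomplete, of lengths α and β. The component of q normal to w is then
$$-(1-\cos\alpha)e_{\rm first}+(1-\cos\beta)e_{\rm last},$$
so |q| determines e_first·e_last. Turn all full circles to the vector eᵢ of the first incomplete arc, or to a common vector if there is none. The paths are now congruent and span at most three dimensions.

The congruence preserves the end data, so it lies in H. If n ≥ 4, we may compose it with a reflection fixing V, and so assume it has determinant 1. It then lies in the identity component of H. ∎

**Lemma 6 (certificate).** *If γ ∈ P_L has a positive multiplier, then γ is a minimizer. Every other minimizer in P_L has a multiplier with the same φ and μ.*

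*Proof.* Let S: [0,L] → Sⁿ⁻¹ be a Lipschitz curve from u to v, and put η = S − T. Using |S| = |T| = 1 and (1),
$$\int\varphi\,(|S'|^2-1)=Q(S)-Q(T)=Q(\eta)-2\lambda\cdot\!\int\eta. \tag{4}$$
Suppose S is the tangent of a path in P_L with K ≤ 1. Then η is a test function, so the left side is ≤ 0 and the right side is ≥ 0. Thus |S′| = 1 a.e. on {φ > 0}, and the path has K = 1.

Also, η minimizes Q among test functions, so (φη′)′ + μη is constant as a distribution. Hence (φS′)′ + μS is a constant vector λ̃, and φS′ is a multiplier of norm φ. Taking the inner product with S gives μ = φ + λ̃·S. ∎

Moser's sufficient condition for minimality [Mo, Theorem 3], in the unweighted case, is the special case μ ≤ 0.

**Lemma 7 (descent).** *Let I be {0}, [0,∞) or ℝ. Let η be a vector test function with η·T = 0 and η′·T′ = 0 a.e. Suppose Q_ξ(η) < 0 for every nonzero multiplier ξ that satisfies hσ ≤ 0 for all σ ∈ I. Then there are σ ∈ I and a deformation γ_t ∈ P of γ, of length (1+σt)L, with K(γ_t) < 1 for all small t > 0.*

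If there is no such multiplier, the lemma applies with η = 0.

*Proof.* For a bounded measurable field y ⊥ T, let ζ_y ⊥ T solve ∇ζ = y with ζ(0) = 0. Put
$$G(y)=\Big(\zeta_y(L),\int\zeta_y\Big)\in v^\perp\times\mathbb R^n .$$
Write a linear functional on this space as ℓ(x,x′) = p·x − λ·x′ with p ⊥ v. Let ξ ⊥ T solve ∇ξ = λ − (λ·T)T with ξ(L) = p. Integration by parts gives ℓ(G(y)) = ∫ξ·y. If ℓ ≠ 0, then ξ ≠ 0.

Consider the convex cone
$$\mathcal C=\{\rho\,G(a-T')+\sigma\,(G(T')+(0,q)) : \rho\ge0,\ \sigma\in I,\ a\perp T,\ |a|\le1\}.$$
We have ℓ(G(T′) + (0,q)) = hL when ξ is a multiplier. So ℓ ≤ 0 on 𝒞 exactly when ξ is a multiplier with hσ ≤ 0 for all σ ∈ I.

Put g = |η′|² − |η|²|T′|² and
$$z_\delta=\tfrac12G\big((g+\delta)T'\big)+\Big(0,\tfrac12\int|\eta|^2T\Big).$$
Every nonzero ℓ that is ≤ 0 on 𝒞 has ℓ(z₀) = ½Q_ξ(η) < 0. By separation, z₀ is interior to 𝒞. Hence z_δ ∈ 𝒞 for some δ > 0. With the corresponding ρ, a, σ, set
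$$y=\rho(a-T')+\big(\sigma-\tfrac12(g+\delta)\big)T',\qquad\zeta=\zeta_y .$$
Then ζ(L) = 0 and ∫ζ = ½∫|η|²T − σq. Since 2(a·T′ − |T′|²) ≤ 1 − |T′|², there is a constant C with
$$g+2T'\cdot y\le 2\sigma-\delta+C(1-|T'|^2).$$

Let S_t be the normalization of T + √t η + tζ. In the Lipschitz norm,
$$S_t=T+\sqrt t\,\eta+t\big(\zeta-\tfrac12|\eta|^2T\big)+O(t^{3/2}).$$
Therefore ∫S_t = q/(1+σt) + O(t^{3/2}), and for small t,
$$|S_t'|^2=|T'|^2+t(g+2T'\cdot y)+O(t^{3/2})\le1+(2\sigma-\delta)t+O(t^{3/2}).$$
Correct the integral to q/(1+σt) by Lemma 1, and dilate the resulting curve by 1+σt. This gives γ_t ∈ P with K² ≤ 1 − δt + O(t^{3/2}). ∎

## 4. Proof of Theorem A

In this section n ≥ 4.

**Proposition 8.** *Let γ ∈ P_L with L > |q|. Either γ has a positive multiplier, or it can be deformed in P_L ∩ {K ≤ K(γ)} to a path with smaller K.*

*Proof.* Normalize K = 1, and suppose there is no positive multiplier. If there is no nonzero multiplier at all, apply Lemma 7 with η = 0 and I = {0}. Otherwise, turn the circles so that dim V ≤ 3. By Lemma 6 the new path has no positive multiplier either.

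Let ℳ be its cone of multipliers and W the span of ℳ. Consider two convex cones in W*:

* the functionals that are negative on ℳ∖{0};
* the finite sums of functionals ξ ↦ Q_ξ(f), with f a scalar test function.

The first is open, and it contains ξ ↦ −∫ξ·T′. If the cones were disjoint, separation and the bipolar theorem would give a nonzero ξ ∈ ℳ with Q_ξ ≥ 0 on test functions. So there are scalar test functions f₁,…,f_r with ΣQ_ξ(fᵢ) < 0 on ℳ∖{0}.

Take r minimal. We use the rank reduction of Barvinok and Pataki [Ba, Pa]. If r(r+1)/2 > d = dim W, there is a nonzero symmetric matrix Z with ΣZᵢⱼQ_ξ(fᵢ,fⱼ) = 0 for all ξ ∈ W. For a suitable real t, the matrix Id + tZ is positive semidefinite and singular. Factoring it expresses the same sum with fewer functions, a contradiction.

Hence r(r+1)/2 ≤ d. By Lemma 3, r ≤ 2 if dim V = 2, and r = 1 if dim V = 3. In both cases there are orthonormal vectors e₁,…,e_r normal to V. Apply Lemma 7 with η = Σfᵢeᵢ and I = {0}. ∎

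**Fixed length.** If L = |q|, then X_L has at most one point. Let L > |q|. By Proposition 8 every minimizer has a positive multiplier. By Lemmas 6 and 5, the minimizers in P_L therefore form a path-connected set. By (F2) and Proposition 8, every path component of X_L contains a path with a positive multiplier, and this path is a minimizer. So X_L is path-connected.

By Lemma 5 some minimizer spans at most three dimensions. An element of H moves it into any given 3-space containing u, v, q. This proves the last assertion of Theorem A.

**Lemma 9.** *If a minimizer in P_L has a positive multiplier with h ≠ 0, then κ(L′) > κ(L) for all L′ near L with h(L′−L) < 0.*

*Proof.* Normalize κ(L) = 1. Suppose that σⱼ → 0, hσⱼ < 0 and κ((1+σⱼ)L) ≤ 1. Rescale the tangents of corresponding minimizers to [0,L]. This gives curves Sⱼ with |Sⱼ′| ≤ 1+σⱼ and ∫Sⱼ = q/(1+σⱼ).

A subsequence converges uniformly to the tangent T of a minimizer in P_L. By Lemma 6 it has a positive multiplier with the same h. Put ηⱼ = Sⱼ − T and mⱼ = ∫ηⱼ = −σⱼq + o(σⱼ). Fix a smooth χ supported in (0,L) with ∫χ = 1. Then
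$$Q(\eta_j)=Q(\eta_j-\chi m_j)+2Q(\eta_j,\chi m_j)-Q(\chi m_j)\ge-o(|\sigma_j|).$$
Here the first term is nonnegative, and the second is O(‖ηⱼ‖_∞|mⱼ|) after integrating by parts.

Now (4) gives 2σⱼ∫φ ≥ 2σⱼλ·q − o(|σⱼ|). Since ∫φ − λ·q = hL, this contradicts hσⱼ < 0. ∎

**(1) ⇒ (2).** Length is continuous on X.

**(2) ⇒ (1).** Let J = [L₀,L₁] ⊂ Λ. It suffices to show that the class containing X_L is locally constant in L ∈ J. If κ(L) < 1, this follows from (F1). So let κ(L) = 1.

Suppose first that a minimizer of length L contains a full unit circle. Integrating φ = λ·T + h over this circle gives h > 0. By Lemma 9, L is the left endpoint of J. Enlarging the circle reaches every greater length within X.

Suppose now that no minimizer of length L contains a full circle. By compactness the same holds for all lengths in a compact interval J′ that is a neighbourhood of L in J. Let Y be the set of minimizers with length in J′. It is compact because κ is continuous.

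By Lemmas 6 and 5, length induces a continuous bijection Y/H → J′, which is thus a homeomorphism. Paths in the orbit space of a compact Lie group acting on a Hausdorff space can be lifted [Br, Theorem II.6.2]. So there is a continuous family in Y ⊂ X that meets X_{L′} for every L′ ∈ J′.

**(2) ⇔ (3).** A barrier of length L has a positive multiplier by Lemma 4. So κ(L) > 1 by Lemma 6, and L ∉ Λ.

Conversely, if (2) fails, κ attains a maximum greater than 1 at an interior point L of J. A minimizer in P_L has a positive multiplier, and h = 0 by Lemma 9. By Lemma 4 this minimizer is a barrier. ∎

## 5. Proof of Theorem B

Consider a multiplier of type (ii) with h ≤ 0. Normalize |λ| = 1 and write h = −cos β, with 0 < β ≤ π/2. Then T = cos x λ + sin x e for a unit vector e ⊥ λ, where x moves at unit speed in [−β,β] and reverses at ±β. Also φ = cos x − cos β, and μ > 0 where φ > 0.

**Lemma 10.** *In this situation, suppose φ has a zero s_\* at distance greater than β from both ends of [0,L]. Then Q(f) < 0 for some scalar test function f.*

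*Proof.* Put y = s − s_\*. Choose α ∈ (β,2β] not exceeding either distance. We may assume x = y − β for 0 ≤ y ≤ α.

By (1), sin x solves (φf′)′ + μf = 0. The function f = sin(α−β) − sin x is nonnegative on [0,α] and vanishes at α. Since φ vanishes at y = 0, integration by parts gives
$$\int_0^\alpha(\varphi f'^2-\mu f^2)=-\sin(\alpha-\beta)\int_0^\alpha\mu f<0 .$$
Multiply f by the cutoff that is 0 on [0,ε²], log(y/ε²)/log(1/ε) on [ε²,ε], and 1 afterwards. Since φ ≤ y, the integral changes by o(1) as ε → 0. Extend the result oddly about s_\*, and by zero elsewhere. ∎

**Lemma 11.** *A path with K = 1 and L > 5π/2 can be deformed in X to a path with K < 1 and length at least L.*

*Proof.* We apply Lemma 7 with I = [0,∞). We may assume there is a nonzero multiplier with h ≤ 0. It has type (i) or (ii).

*Type (ii).* The zeros of φ are 2β apart and L > 4β, so Lemma 10 applies. Moreover T′ jumps at two consecutive interior zeros. Every multiplier vanishes at both, which determines (λ,h) up to scale. Take η = fe′ with e′ ⊥ V.

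*Type (i).* The multiplier is unique up to scale. For Lipschitz ζ vanishing at 0 and L, put f(s) = ∫₀ˢτζ and η = fN + ζB. Then
$$\eta'=-fT+(\zeta'+\tau f)B,\qquad\lambda\cdot\eta=(f\varphi)' .$$
So η·T = η′·T′ = 0. The field η is a test function under three linear conditions on ζ: that f(L) = 0, and that the two components of ∫η normal to λ vanish.

Assume these conditions. Using (φτ)′ = −φ′τ and integrating by parts,
$$\int 2\varphi\tau f\zeta'=-\int(\varphi''f^2+2\varphi\tau^2\zeta^2).$$
The terms in f² now cancel by (2), and
$$Q(\eta)=\mathcal J(\zeta):=\int\big(\varphi\zeta'^2-(2\varphi\tau^2+\mu)\zeta^2\big).$$
It therefore suffices to show that 𝒥 has Dirichlet index at least 4.

Differentiating (2) gives φ‴ = −(1+3τ²)φ′. It follows that φ′ solves the Jacobi equation (φζ′)′ + (2φτ²+μ)ζ = 0. By (3), the function y = (φ²)′ satisfies
$$y''+(4-3h/\varphi)\,y=0 .$$
Since h ≤ 0, Sturm comparison shows that φ′ vanishes in every closed interval of length π/2. If φ′ ≡ 0, then τ² = 1 − h/φ ≥ 1 and the Jacobi equation is ζ″ + (1+3τ²)ζ = 0.

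In both cases a nontrivial Jacobi solution has at least five zeros in (0,L). By Sturm's separation and oscillation theorems, the index is at least 4. ∎

### The free class

Adapting a term of [SZ1], call a spherical curve *diffuse* if 0 is interior to its convex hull. Call a path diffuse if its tangent is. Let γ ∈ X have length L > 5π/2.

*Step 1: γ is homotopic to arbitrarily long paths with K ≤ k, for a fixed k < 1.* By Lemma 11 we may assume K(γ) < k < 1 and kL > 5π/2. Suppose the paths with K ≤ k in the class of γ had bounded length. By compactness and Lemma 2 there would be a longest one. By Lemma 11, applied after dilation, we could take it to have K < k. Then (F1) would lengthen it, a contradiction.

*Step 2: γ is homotopic to a diffuse path.* Take a path from Step 1, of very large length L. By Carathéodory's theorem,
$$(1-k)q=\sum_{i=0}^n m_iT(s_i),\qquad m_i\ge0,\qquad\sum m_i=(1-k)L .$$
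For t ∈ [0,1], shrink the path by the factor 1 − t(1−k) and insert at each sᵢ a segment of length tmᵢ. This is a homotopy in X. For L large, it produces a segment of length at least 4(n−1), in some direction w.

Choose an orthonormal basis of w^⊥, and assign to each basis vector e a piece of this segment of length 4. Replace the piece by alternating unit arcs of lengths θ, 2θ, θ in the plane of w and e, followed by a segment of length 4 − 4 sin θ. The end data of the piece are unchanged. Let θ run from 0 to π. The final path is diffuse.

*Step 3: all diffuse paths in X are homotopic.* Let S: [0,1] → Sⁿ⁻¹ be a diffuse Lipschitz curve from u to v. Consider the continuous functions ρ > 0 with ρ ≥ |S′| a.e. and ∫ρS = q. They form a convex set, and each defines a path t ↦ ∫₀ᵗρS in X. Every diffuse path arises in this way.

For C ≥ Lip S, one such function is ρ = C + e^{w·S}, where w ∈ ℝⁿ minimizes
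$$\int e^{w\cdot S}-w\cdot\Big(q-C\int S\Big).$$
Because S is diffuse, this function of w is coercive and has positive definite Hessian. So w exists, is unique, and depends continuously on S.

It remains to join any two diffuse curves S₀, S₁ through diffuse curves with a common Lipschitz bound. Write ∗ for concatenation and a bar for reversal. Since Sⁿ⁻¹ is simply connected, there are Lipschitz homotopies
$$S_0\simeq S_0*(\bar S_0*S_1)\simeq(S_0*\bar S_0)*S_1\simeq S_1$$
in which every curve contains the image of S₀ or of S₁.

Thus all paths in X longer than 5π/2 are homotopic. Taking C large shows that arbitrarily long paths exist.

### The number of trapped classes

By Theorem A, the number of classes for n ≥ 4 is the number of components of Λ. This is at most the number of classes in ℝ³. So let n = 3.

By (F2), a trapped class contains a path minimizing K over the class. If this path is not the segment, it has a nonzero multiplier with h = 0, by Lemma 7 with η = 0 and I = ℝ. By Lemma 4 it has the form
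$$s\mapsto k^{-1}R\big(E_b(s_0+ks)-E_b(s_0)\big),\qquad 0\le ks\le \ell, \tag{5}$$
with 0 < k ≤ 1, R ∈ O(3), 0 ≤ s₀ ≤ π and 0 < ℓ ≤ 5π/2. Treat b = 0 and b > 0 as separate families. In each, the curve (5) depends continuously on the parameters. So it suffices to bound the number of path components of the set of parameters that give prescribed end data.

We use two facts. Parametric integrals of globally subanalytic functions are definable in ℝ_{an,exp} [CLR]. This structure is o-minimal [DM], so the fibres of a definable map have a uniformly bounded number of path components [vdD].

For b = 0 the end data are piecewise trigonometric on a bounded range, hence definable. For b > 0, take λ = e₃. Then
$$T=\Big(\sqrt{1-\varphi_b^2}\,\cos\psi,\ \sqrt{1-\varphi_b^2}\,\sin\psi,\ \varphi_b\Big),\qquad\psi(s)=\int_0^s\frac{c_b}{\varphi_b(1-\varphi_b^2)} .$$
The integrand is at most c_b/φ_b² + c_b/(1−φ_b²), and each of these terms has integral π over [0,π]. So ψ is definable and uniformly bounded for 0 ≤ s ≤ 4π. Hence T is definable.

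The displacement Δ of an arc of E_b is determined by Δ·e₃ = ∫φ_b and by the identity (T × φ_bT′)′ = T × e₃, which follows from (1). So the end data of (5) are definable functions of the parameters, and the bound follows. ∎

## 6. Proof of Theorem C

Let u = v = e₁ and Π = span(e₁,e₂). Let S_α be the planar curve of length 2α with tangent cos θ e₁ + sin θ e₂, where θ = min(s, 2α−s). It consists of two opposite unit arcs. Its endpoint
$$q_\alpha=2\sin\alpha\,e_1+2(1-\cos\alpha)\,e_2$$
lies on the circle |q − 2e₂| = 2.

Let 𝒰 be the compact set of curves with K ≤ 1 that start at 0, end in Π, have end directions e₁, and lie at C¹ distance at most r from S_{π/2}. For a curve in 𝒰, write T = cos θ e₁ + sin θ ω, where θ ∈ [0,π) and ω ⊥ e₁ is a unit vector. Put ω₁ = ω(L/4) and ω₂ = ω(3L/4).

**Lemma 12.** *For r small enough:*

* **(a)** *S_{π/2} is the only curve in 𝒰 that ends at q_{π/2}.*
* **(b)** *If a curve in 𝒰 ends at q with |q − 2e₂| < 2, then ω₁ ≠ ω₂.*

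*Proof.* Let d = max θ = θ(s_\*). Define ν = 1 − θ′ on [0,s_\*] and ν = 1 + θ′ on [s_\*,L]. Then ν ≥ 0, and where θ > 0,
$$\sin^2\theta\,|\omega'|^2\le1-\theta'^2\le2\nu .$$
Write q = q₁e₁ + q₂e₂, and in this proof put
$$\varepsilon=\int\nu=L-2d,\quad A=\int\nu\sin(d-\theta),\quad B=\int\nu\cos(d-\theta),\quad D=\int\sin\theta-q_2 .$$
As r → 0, we have ε → 0 and d, s_\* → π/2. Also 0 ≤ A ≤ ε ≤ 2(A+B) and D ≥ 0. Below, c and C are positive constants independent of small r.

For continuous F we have ∫F(θ)ds = 2∫₀ᵈF + ∫νF(θ). Hence the coordinates of q − 2e₂ in the orthonormal basis (sin d, −cos d), (cos d, sin d) of Π are
$$\big(2+A+D\cos d,\ \ B-D\sin d\big). \tag{6}$$

We claim that
$$D\le C\big(A+\varepsilon^2+|\omega_1-\omega_2|^2\big). \tag{7}$$
Since q₂ = |∫sin θ ω|, we have D ≤ ½∫sin θ |ω−ω₁|². By the symmetry between the two halves, it suffices to bound the part of this integral over [0,s_\*] by C(A+ε²). On that interval, s − ε ≤ θ(s) ≤ s and d − θ(s) ≥ s_\* − s − ε. We split it into three parts.

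* The interval [0,2ε] contributes at most Cε².
* On [2ε, L/4] we have sin θ ≥ cs and sin(d−θ) ≥ c. Cauchy–Schwarz gives |ω(s)−ω₁|² ≤ CA/s. This part contributes at most CA.
* On [L/4, s_\*] we have sin θ ≥ c. Also sin(d−θ(s)) ≥ c(s_\*−s) when s ≤ s_\* − 2ε. Apply Cauchy–Schwarz separately before and after s_\* − 2ε, to get
$$|\omega(s)-\omega_1|^2\le CA\log\frac{s_*}{s_*-s}+C\varepsilon^2 .$$
This part contributes at most C(A+ε²).

This proves (7). Next, |ω₁−ω₂| is at most C times the integral of √ν over [L/4,3L/4]. Split this integral at |s−s_\*| = ρ. For 2ε ≤ ρ ≤ 1/2 we obtain
$$|\omega_1-\omega_2|^2\le C(\rho\varepsilon+A/\rho). \tag{8}$$

(a) If q = q_{π/2}, then (6) equals (2 sin d, 2 cos d). The first coordinate forces cos d ≤ 0 and A ≤ D|cos d|. The second gives B ≤ D. Hence ε ≤ 4D, and (7) and (8) give
$$D\le C\big(\rho+\varepsilon+|\cos d|/\rho\big)D .$$
Choose ρ small, and then r small. It follows that D = 0, so ε = 0 and d = π/2. The curve is S_{π/2}.

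(b) Suppose ω₁ = ω₂, and put y = B − D sin d. By (7),
$$\varepsilon/2\le A+D+|y|\le C(A+\varepsilon^2)+|y| .$$
For small r this gives ε² ≤ C(A+y²), and so D ≤ C(A+y²). Since cos d → 0 as r → 0, (6) yields
$$|q-2e_2|^2-4\ge4A+y^2-4D|\cos d|\ge0 .\qquad∎$$

Fix such an r. By (a) and compactness, there is a neighbourhood O of q_{π/2} in Π that contains no endpoint of a curve of 𝒰 at distance exactly r from S_{π/2}. For q ∈ O, the set X ∩ 𝒰 is therefore compact and open in X. It is a union of trapped classes.

Take α slightly greater than π/2, so that q_α ∈ O and S_α is at distance less than r from S_{π/2}. Every multiplier of S_α vanishes at the midpoint, where T′ jumps. So the multiplier with h = 0 is unique up to scale, and Lemma 10 applies to it with β = π/2. Lemma 7, with I = ℝ and η = fe₃, gives a nearby path in ℝ³ ending at q_α with K < 1.

Shrink this path by a factor k slightly less than 1. We obtain γ ∈ 𝒰 with K(γ) < 1 and endpoint q = kq_α ∈ O. The point q is interior to the chord from 0 to q_α, so |q − 2e₂| < 2. We use these end data.

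For a path in X ∩ 𝒰, the vectors ω₁ and ω₂ are close to e₂, and they are distinct by (b). Hence their projections to Π^⊥ differ. Normalizing the projection of ω₁ − ω₂ gives a continuous O(n−2)-equivariant map
$$\Phi: X\cap\mathcal U\to S^{n-3}\subset\Pi^\perp .$$
Since γ lies in ℝ³, we have Φ(γ) = ±e₃, and Φ maps the O(n−2)-orbit of γ homeomorphically onto Sⁿ⁻³.

For n = 3, Φ separates γ from its mirror image, and the free class is a third class. For n ≥ 4 the orbit is connected, and Φ gives a retraction of the class of γ onto it. ∎

## 7. Proof of Theorem D

We pass to a finite-dimensional model and repeat the argument of Section 4 there.

**Removing the segment.** By Lemma 2, we may replace F by its piecewise linear interpolation over a fine triangulation of Sʲ. The parametrized curves then lie in a finite-dimensional vector space Z. Fix a unit vector e ⊥ q, and a smooth function f supported in (0,1) that is not of the form c·e with c ∈ Z. After adding a small multiple of fe to every curve, none is a segment.

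So we may assume that K∘F ≤ k < 1, and that all lengths lie in a bounded open interval J with closure in (|q|,∞). Fix k < k₁ < k₂ < 1.

**The model.** For large M, consider pairs (L,x) with L ∈ J and x₀,…,x_M ∈ Sⁿ⁻¹ such that
$$x_0=u,\qquad x_M=v,\qquad\frac1{M-1}\sum_{i=1}^{M-1}x_i=\frac qL .$$
Put dᵢ = |xᵢ₊₁−xᵢ|² and ℰ = Σ exp(pM²dᵢ/L²), where p is so large that M·exp(pk₁²) < exp(pk₂²). Let W be the set where ℰ < exp(pk₂²).

On W all steps are shorter than k₂L/M. As |q/L| < 1, the points x₁,…,x_{M−1} do not lie on a line through 0. So the constraint is regular, W is a manifold, and L: W → J is a submersion.

Geodesic interpolation, followed by the correction of Lemma 1, defines a continuous map Ψ: W → X for large M. The correction has size O(1/M).

In the other direction, sample the tangents of F at the points i/M, and correct the mean by the formula in the proof of Lemma 1. The matrices in that proof become Riemann sums, so this correction is also O(1/M), uniformly. The steps are at most k₁L/M, so we obtain a map F̂: Sʲ → W. For large M, the map ΨF̂ is homotopic to F by Lemma 2.

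A submersion with m-connected fibres is an (m+1)-connected map [GR, Proposition 2.6]. The components of L(W) are intervals. So it suffices to show that each nonempty fibre W_L is (n−4)-connected.

**The fibres.** At a critical point x of ℰ on W_L, put φᵢ = ∂ℰ/∂dᵢ > 0. There are Lagrange multipliers μᵢ and λ with
$$\varphi_i(x_{i+1}-x_i)-\varphi_{i-1}(x_i-x_{i-1})+\mu_ix_i=\lambda,\qquad 0<i<M. \tag{9}$$
So the span V of the xᵢ equals span(x₁,x₂,λ), and dim V ≤ 3. For sequences f with f₀ = f_M = Σfᵢ = 0, put
$$Q(f)=\sum\varphi_i|f_{i+1}-f_i|^2-\sum\mu_i|f_i|^2 .$$
For scalar f and e ⊥ V, the Hessian of ℰ in the direction fe is 2Q(f)|e|². So if Q takes a negative value, the index of x is at least n−3.

Otherwise, strict convexity of the exponential and (9) give, for every y ∈ W_L,
$$\mathcal E(y)-\mathcal E(x)\ge\sum\varphi_i\big(d_i(y)-d_i(x)\big)=Q(y-x)\ge0 .$$
Thus x is a global minimum. If equality holds, then y has the same dᵢ as x, and it satisfies (9) with some λ̃ in place of λ.

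In that case, the inner product of (9) with yᵢ gives λ̃·yᵢ = λ·xᵢ for 0 < i < M. The inner product of the equation i = 2 with λ̃ then gives |λ̃| = |λ|. So (y₁,y₂,λ̃) is congruent to (x₁,x₂,λ), and (9) shows that y ∈ Hx.

The set of minima is therefore the orbit Hx. This is a Stiefel manifold, and it is (n − dim V − 1)-connected, hence (n−4)-connected. All other critical points have index at least n−3, and the sets {ℰ ≤ c} ⊂ W_L with c < exp(pk₂²) are compact. Under these conditions πᵢ(W_L,Hx) = 0 for i < n−3, by [Mi, Lemma 22.5]. Hence W_L is (n−4)-connected. ∎
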